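\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,enumerate,mathtools,eucal}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\cat}{\mathcal}
\newcommand{\gam}{\varGamma}
\newcommand{\Si}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bsa}{\boldsymbol a}
\newcommand{\bsb}{\boldsymbol b}
\newcommand{\bsc}{\boldsymbol c}
\newcommand{\lra}{\longrightarrow}
\newcommand{\kos}[2]{{#1}/\!\!/{#2}}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\StMod}{StMod}
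\DeclareMathOperator{\stmod}{stmod}
\DeclareMathOperator{\thick}{thick}

\title[Locally dualisable modules and the radical filtration]{Locally dualisable modular representations\\ and the radical filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{dualisable object, finite group scheme, finite length object, ghost lemma, $\pi$-point, stable module category}
\subjclass[2020]{20C20 (primary); 18G80, 20J06 (secondary)}

\begin{document}

\begin{abstract}
Benson, Iyengar, Krause, and Pevtsova described the dualisable objects in a minimal localising tensor ideal of the stable module category of a finite group in three ways: by a finite length condition, by generation from finite dimensional modules, and by restriction along a $\pi$-point. This note contains a short proof of their theorem and of the accompanying local regularity statement. The main implication is deduced from the Hilbert basis theorem for power series rings and the radical filtration of a module. The argument applies to any finite group scheme, and bounds the generation time by the Loewy length of the group algebra.
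\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic $p>0$ and $G$ a finite group or, more generally, a finite group scheme over $k$. Each point $\fp$ of $\Proj H^*(G,k)$ determines a local cohomology functor $\gam_\fp$ on the stable module category $\StMod kG$. Its image is a tensor triangulated category with unit $\gam_\fp k$. This unit need not be compact, so there are several candidates for the class of objects that should play the part of the finite dimensional modules.

One candidate is the class of dualisable objects. Another consists of the objects $M$ \emph{of finite length}: those for which $\Hom^*(D,M)$ is a graded module of finite length over $\End^*(\gam_\fp k)$ whenever $D$ is compact in $\gam_\fp\StMod kG$. For finite groups, Benson, Iyengar, Krause, and Pevtsova proved that the two classes agree, and found two more descriptions \cite[Theorem~1.1]{BIKP}. The purpose of this note is to give a short proof of their result.

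\begin{theorem}
\label{th:main}
Let $\alpha\colon K[t]/(t^p)\to KG$ be a $\pi$-point that represents a point $\fp$ of $\Proj H^*(G,k)$. The following conditions on $M\in\gam_\fp\StMod kG$ are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item $M$ is of finite length;
\item $M$ is a dualisable object of $\gam_\fp\StMod kG$;
\item $M$ belongs to $\thick\{\gam_\fp D\mid D\in\stmod kG\}$;
\item $\alpha^*(K\otimes_kM)$ is stably isomorphic to a finite dimensional module.
\end{enumerate}
\end{theorem}

The difficult implication is (1)$\Rightarrow$(3). In \cite{BIKP} it is derived from \emph{local regularity}, the existence of a strong generator for the category in (3). Here both are obtained at once, with an explicit bound.

\begin{theorem}
\label{th:strong}
Let $J$ be the radical of $kG$, set $S=kG/J$, and suppose $J^\ell=0$. Every object of finite length in $\gam_\fp\StMod kG$ lies in $\thick^\ell(\gam_\fp S)$. In particular, $\gam_\fp S$ is a strong generator for $\thick\{\gam_\fp D\mid D\in\stmod kG\}$.
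\end{theorem}

The proof has two steps. When $M$ has finite length, $\Hom(\gam_\fp S,M)$ is finitely generated over a power series ring that acts on the category. Thus all maps $\gam_\fp S\to M$ can be killed by coning off finitely many of them, and the cone again has finite length. Doing this $\ell$ times kills the identity of $M$, because the radical filtration of $M$ has $\ell$ semisimple layers.

The proof in \cite{BIKP} runs through Brown--Comenetz duality, a representability theorem, and two descents, first to elementary abelian subgroups and then to a differential graded algebra. The closest later work is that of Maillard and \v S\v tov\'\i\v cek \cite{MS}, on general tensor triangulated categories with a noetherian ring action. They show that morphisms between dualisable torsion objects are finitely generated over the completed ring, describe these objects as a Cauchy completion of the compact ones, and transfer strong generators to them. The extension of (2)$\Leftrightarrow$(3) and of local regularity beyond finite groups should therefore be credited to them, as should the pairing of finite generation over a complete ring with strong generation.

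What is offered here is a direct argument. Finite generation comes from one identity between power series, applied one variable at a time, and the ghost argument is run on the module $M$ itself. No completion functor, inverse limit, approximation by compact objects, or Matlis duality is needed. No result of \cite{BIKP} or \cite{MS} is assumed.

The individual devices have precedents. The summation of power series in Lemma~\ref{le:series} is the one underlying the theory of contramodules; see Positselski \cite{Pos}. The second step is a form of the ghost lemma \cite{Chr,Rou}, which Chebolu, Christensen, and Min\'a\v c \cite{CCM} combined with the radical filtration for finite dimensional modules. The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are formal and go back to Hovey and Strickland \cite{HS}. For condition (4), which was studied by Carlson \cite{Car}, we follow \cite{BIKP} in testing against the module induced along $\alpha$, and adapt the construction of generic points from \cite[\S7]{BIKP18}.

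Section~\ref{se:rappels} collects standard facts. The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are in Section~\ref{se:length}. Theorem~\ref{th:strong}, and with it (1)$\Rightarrow$(3), is proved in Section~\ref{se:strong}. Section~\ref{se:pi} contains (3)$\Rightarrow$(4)$\Rightarrow$(1).

\section{Rappels: localisation and Koszul objects}
\label{se:rappels}

This section fixes notation and recalls what is needed about local cohomology. The reference is \cite[\S\S4--8]{BIK}; a summary for group schemes is in \cite[\S2]{BIKP18}.

Set $\cat T=\StMod kG$ and $R=H^*(G,k)$, and fix $\fp\in\Proj R$. We write $\Hom$ for stable morphisms, and $\Hom^i(X,Y)=\Hom(X,\Si^iY)$. The module $S=kG/J$ is a compact generator of $\cat T$, so $\Hom^*(S,-)$ detects isomorphisms.

\subsection*{Generation}
For an object $P$, set $\thick^0(P)=\{0\}$. Let $\thick^m(P)$ consist of the direct summands of cones of morphisms from a finite sum of shifts of $P$ to an object of $\thick^{m-1}(P)$. One calls $P$ a \emph{strong generator} of $\thick(P)$ if this category equals $\thick^m(P)$ for some $m$; see \cite{BvdB}.

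The following is due to Neeman \cite[Lemmas~1.7 and~2.2]{Nee}.

\begin{lemma}
\label{le:neeman}
Let $W$ and $D$ be compact objects in a compactly generated triangulated category. If $\Hom^*(W,X)=0$ implies $\Hom^*(D,X)=0$ for every object $X$, then $D\in\thick(W)$. \qed
\end{lemma}

\subsection*{Localisation and torsion}
Write $R_\fp$ for the homogeneous localisation. We use the following properties of $\gam_\fp$ and its essential image $\cat U=\gam_\fp\cat T$.

\begin{enumerate}[\quad\rm(L1)]
\item There is an exact localisation functor $X\mapsto X_\fp$ on $\cat T$ that preserves coproducts. For finite dimensional $D$ it satisfies
\[
\Hom^*(D,X)_\fp\cong\Hom^*(D,X_\fp)\cong\Hom^*(D_\fp,X_\fp)\,.
\]
Its essential image $\cat T_\fp$ is $R_\fp$-linear, with compact generator $S_\fp$.

\item $\cat U$ is the localising subcategory of those $X\in\cat T_\fp$ for which each element of $\Hom^*(S,X)$ is killed by a power of $\fp$. There is a natural map $\gam_\fp X\to X_\fp$, and it induces $\Hom^*(Y,\gam_\fp X)\cong\Hom^*(Y,X_\fp)$ for $Y\in\cat U$. The functor $\gam_\fp$ is isomorphic to the identity on $\cat U$, and it inverts the maps $X\to X_\fp\leftarrow\gam_\fp X$.

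\item One has $\gam_\fp X\cong\gam_\fp k\otimes X$. The functor $\gam_\fp\colon\cat T\to\cat U$ is exact, $R$-linear, and symmetric monoidal, and it preserves coproducts.
\end{enumerate}

\subsection*{The local ring}
It is convenient to work over the degree zero part $A$ of $R_\fp$. This is the local ring of $\Proj R$ at $\fp$; let $\fn$ be its maximal ideal and $\kappa$ its residue field. The $k$-algebra $R$ is finitely generated, and $\Ext^*_{kG}(D,D')$ is a finitely generated $R$-module for finite dimensional $D,D'$, by \cite[Theorem~1.1]{FS}. Thus $A$ is noetherian and $\kappa$ is a finitely generated field extension of $k$.

Fix generators $\bsa=a_1,\dots,a_n$ of $\fn$ and write $a_j=r_j/z$, where $z\in R\setminus\fp$ and the $r_j$ are homogeneous of the same degree $e>0$. For homogeneous $r\in\fp$ the element $r^e/z^{|r|}$ is in $\fn$. Hence a graded $R_\fp$-module is $\fp$-torsion if and only if it is $\fn$-torsion.

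The map $\Ext^*_{kG}(D,D')\to\Hom^*(D,D')$ is bijective in positive degrees, so it becomes bijective on inverting $z$. Therefore $\Hom^*(D,D')_\fp$ is noetherian over $R_\fp$ when $D,D'$ are finite dimensional, and each of its components is finitely generated over $A$.

\subsection*{Koszul objects}
For $Y\in\cat T_\fp$ and $c\in A$, let $\kos Yc$ be the \emph{fibre} of $c\colon Y\to Y$; this differs from the usual convention by a shift. For a sequence $\bsc$ one obtains $\kos Y{\bsc}$ by iteration. With $H=\Hom^*(Y,X)$ there are exact sequences of $A$-modules
\begin{equation}
\label{eq:koszul}
0\lra H^i/cH^i\lra\Hom^i(\kos Yc,X)\lra\{h\in H^{i+1}\mid ch=0\}\lra0\,.
\end{equation}

The next statement is standard; compare \cite[Lemma~5.11 and Theorem~6.4]{BIK}.

\begin{lemma}
\label{le:koszul}
Let $\bsc$ generate an $\fn$-primary ideal and let $D$ be a finite dimensional module. Then $\kos{D_\fp}{\bsc}$ is annihilated by a power of $\fn$, lies in $\cat U$, and is compact in both $\cat T_\fp$ and $\cat U$. Moreover, the compact objects of $\cat U$ form $\thick(\kos{S_\fp}{\bsc})$.
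\end{lemma}

\begin{proof}
By \eqref{eq:koszul}, the object $\kos Yc$ is annihilated by $c^2$, and by the square of any element that annihilates $Y$. So $\kos{D_\fp}{\bsc}$ is annihilated by a power of $\fn$, and is in $\cat U$ by (L2). It is compact because it is in $\thick(S_\fp)$.

Let $X\in\cat U$ be nonzero. Then $\Hom^*(S_\fp,X)$ is nonzero, and $\Hom^*(Y,X)$ is $\fn$-torsion for each $Y\in\thick(S_\fp)$. No element of $\fn$ acts injectively on a nonzero $\fn$-torsion module, so repeated use of \eqref{eq:koszul} gives $\Hom^*(\kos{S_\fp}{\bsc},X)\ne0$. Thus $\kos{S_\fp}{\bsc}$ is a compact generator of $\cat U$, and Lemma~\ref{le:neeman} applies.
\end{proof}

From now on, $C$ is the finite dimensional module obtained from $S$ by taking successively the fibres of multiplication by $r_1,\dots,r_n$. Since $z$ is invertible on $\cat T_\fp$, one has $C_\fp\cong\kos{S_\fp}{\bsa}$. This object is in $\cat U$, so applying $\gam_\fp$ gives
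\begin{equation}
\label{eq:C}
\kos{S_\fp}{\bsa}\cong C_\fp\cong\gam_\fp C\cong\kos{(\gam_\fp S)}{\bsa}\,.
\end{equation}

\section{Finite length objects}
\label{se:length}

We first express finite length in terms of the ring $A$, and then verify the formal implications in Theorem~\ref{th:main}.

\begin{lemma}
\label{le:length}
For $X\in\cat U$ the following conditions are equivalent.
\begin{enumerate}[\quad\rm(a)]
\item $X$ has finite length;
\item $\Hom(D,X)$ has finite length over $A$ for every compact object $D$ of $\cat U$;
\item $\Hom^i(C,X)$ is finitely generated over $A$ for every $i$.
\end{enumerate}
Such objects form a thick subcategory $\cat F$ of $\cat U$, and $\cat F$ contains $\gam_\fp D$ for every finite dimensional module $D$.
\end{lemma}

\begin{proof}
The module $\Hom^*(C,X)\cong\Hom^*(C_\fp,X)$ is killed by a power of $\fn$, and the compact objects of $\cat U$ form $\thick(C_\fp)$. Hence (b) and (c) are equivalent, and they define a thick subcategory $\cat F$. For finite dimensional $D$ one has
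\[
\Hom^*(C_\fp,\gam_\fp D)\cong\Hom^*(C_\fp,D_\fp)\cong\Hom^*(C,D)_\fp\,,
\]
so $\gam_\fp D\in\cat F$. By \eqref{eq:C}, every compact object of $\cat U$ is then in $\cat F$.

Now let $D$ be compact in $\cat U$, and set $H=\Hom^*(D,X)$ and $E=\End^*(\gam_\fp k)$. As $z$ acts invertibly, a graded $E$-submodule of $H$ is determined by its components in degrees $0,\dots,e-1$. This gives (b)$\Rightarrow$(a). Conversely, if $H$ has finite length over $E$, then it is finitely generated over $\End^*(D)$, through which $E$ acts. The components of $\End^*(D)$ have finite length over $A$ because $D\in\cat F$, and so the same holds for those of $H$.
\end{proof}

\subsection*{Dualisable objects}
Recall that the dualisable objects form a thick subcategory \cite[Theorem~A.2.5]{HPS}.

\begin{proposition}
\label{pr:formal}
In Theorem~\ref{th:main} one has {\rm(3)$\Rightarrow$(2)$\Rightarrow$(1)}.
\end{proposition}

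\begin{proof}
(3)$\Rightarrow$(2): Finite dimensional modules are dualisable in $\cat T$, and the symmetric monoidal functor $\gam_\fp$ preserves dualisability.

(2)$\Rightarrow$(1): Let $M^\vee$ be the dual of $M$ and $D$ a compact object of $\cat U$. There are $A$-linear isomorphisms
\[
\Hom(D\otimes M^\vee,Y)\cong\Hom(D,M\otimes Y)\,,
\]
natural in $Y\in\cat U$. They show that $D\otimes M^\vee$ is compact in $\cat U$. Taking $Y=\gam_\fp k$, which is in $\cat F$, one finds that $\Hom(D,M)$ has finite length over $A$.
\end{proof}

\section{Strong generation}
\label{se:strong}

This section contains the proof of Theorem~\ref{th:strong}. Throughout, $P=\gam_\fp S$.

\subsection*{Power series}
We say that a commutative $A$-algebra $\Lambda$ \emph{acts} on $\cat U$ if the $A$-module structures on the groups $\Hom(Y,X)$ are extended to $\Lambda$-module structures for which composition is bilinear.

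\begin{lemma}
\label{le:series}
Suppose that $\Lambda$ acts on $\cat U$, and let $a\in\fn$. The action extends to one of $\Lambda\ps x$ with the following property: for $X,Y\in\cat U$ and $N=\Hom(Y,X)$, if $N/aN$ is finitely generated over $\Lambda$, then $N$ is finitely generated over $\Lambda\ps x$.
\end{lemma}

\begin{proof}
Let $\nu$ be the endomorphism of $\bigoplus_{m\ge0}Y$ that maps each summand to the next by $a$. It is locally nilpotent on
\[
\Hom^*\Bigl(S,\bigoplus_{m\ge0}Y\Bigr)=\bigoplus_{m\ge0}\Hom^*(S,Y)\,,
\]
since $\Hom^*(S,Y)$ is $\fn$-torsion. So $1-\nu$ is bijective on this module, and is therefore an isomorphism in $\cat U$. Applying $\Hom(-,X)$ shows that $(v_m)\mapsto(v_m-av_{m+1})$ is a bijection of $\prod_{m\ge0}N$. Now consider the identity
\begin{equation}
\label{eq:series}
\sum_{m\ge0}(v_m-av_{m+1})x^m=v_0+(x-a)\sum_{m\ge0}v_{m+1}x^m
\end{equation}
in $N\ps x$. Every power series has exactly one expression as on the left, so the inclusion of the constants induces an isomorphism
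\[
N\xrightarrow{\ \sim\ }N\ps x/(x-a)N\ps x\,.
\]
This makes $N$ a $\Lambda\ps x$-module. The construction is natural in $X$ and $Y$, so $\Lambda\ps x$ acts on $\cat U$.

Suppose $N=L+aN$, where $L=\Lambda u_1+\dots+\Lambda u_s$. Given $v_0\in N$, choose successively $v_1,v_2,\ldots$ in $N$ with $v_m-av_{m+1}\in L$. The left side of \eqref{eq:series} is then a $\Lambda\ps x$-linear combination of $u_1,\dots,u_s$, and its class in $N$ is $v_0$.
\end{proof}

\begin{proposition}
\label{pr:approx}
For each $X\in\cat F$ there is a morphism $P^s\to X$, with $s$ finite, through which every morphism $P\to X$ factors.
\end{proposition}

\begin{proof}
Set $P_0=P$ and $P_j=\kos{P_{j-1}}{a_j}$, and put $N_j=\Hom(P_j,X)$. Starting from $\Lambda_n=A$, apply Lemma~\ref{le:series} to $a_n,\dots,a_1$ in turn to get actions of the rings $\Lambda_{j-1}=\Lambda_j\ps{x_j}$. These rings are noetherian \cite[Theorem~3.3]{Mat}.

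We claim that $N_j$ is finitely generated over $\Lambda_j$. For $j=n$ this holds since $P_n\cong C_\fp$, by \eqref{eq:C}, and $X\in\cat F$. Assume it holds for some $j\ge1$. By \eqref{eq:koszul}, the morphism $P_j\to P_{j-1}$ induces a $\Lambda_j$-linear embedding
\[
N_{j-1}/a_jN_{j-1}\lra N_j\,.
\]
Its source is thus finitely generated over $\Lambda_j$, and Lemma~\ref{le:series} yields the claim for $j-1$.

Let $u_1,\dots,u_s$ generate $N_0=\Hom(P,X)$ over $\Lambda_0$. Since $\lambda u_i=u_i\circ(\lambda\,\mathrm{id}_P)$ for $\lambda\in\Lambda_0$, the morphism $(u_1,\dots,u_s)\colon P^s\to X$ is as required.
\end{proof}

\subsection*{The radical filtration}
Only now do we use that $J$ is nilpotent with semisimple quotient $S$ in a quantitative way.

\begin{proof}[Proof of Theorem~\ref{th:strong}]
Let $M\in\cat F$ and set $X_0=\gam_\fp M\cong M$. As $\cat F$ is thick and contains $P$, Proposition~\ref{pr:approx} yields exact triangles
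\[
P^{s_i}\lra X_{i-1}\xrightarrow{\ g_i\ }X_i\lra\qquad(1\le i\le\ell)
\]
in $\cat F$ such that $\Hom(P,g_i)=0$. Set $f_i=g_i\cdots g_1\colon X_0\to X_i$, with $f_0$ the identity. By the octahedral axiom, the fibre of $f_i$ is in $\thick^i(P)$.

Filter the module $M$ by the submodules $M_i=J^{\ell-i}M$, so that $M_0=0$ and $M_\ell=M$. The quotient $M_i/M_{i-1}$ is semisimple. Hence in the exact triangle
\[
\gam_\fp M_{i-1}\lra\gam_\fp M_i\lra\gam_\fp(M_i/M_{i-1})\lra
\]
the third term is a direct summand of a coproduct of copies of $P$. It follows that $g_i$ annihilates every morphism from that term to $X_{i-1}$.

We claim that $f_i$ vanishes when composed with $\gam_\fp M_i\to X_0$. This is clear for $i=0$. If it holds for $i-1$, then the composite $\gam_\fp M_i\to X_0\to X_{i-1}$ factors through $\gam_\fp(M_i/M_{i-1})$, and so is annihilated by $g_i$. This proves the claim.

For $i=\ell$ it says that $f_\ell=0$. Therefore $X_0$ is a direct summand of the fibre of $f_\ell$, and $M\in\thick^\ell(P)$. Together with Lemma~\ref{le:length} this gives
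\[
\cat F\subseteq\thick^\ell(P)\subseteq\thick\{\gam_\fp D\mid D\in\stmod kG\}\subseteq\cat F\,.\qedhere
\]
\end{proof}

Conditions (1), (2), and (3) of Theorem~\ref{th:main} are now known to be equivalent.

\section{\texorpdfstring{$\pi$}{pi}-points}
\label{se:pi}

The result below completes the proof of Theorem~\ref{th:main}.

\begin{proposition}
\label{pr:pi}
In Theorem~\ref{th:main} one has {\rm(3)$\Rightarrow$(4)$\Rightarrow$(1)}.
\end{proposition}

\subsection*{Support}
Write $(-)_K=K\otimes_k-$. A $\pi$-point is a flat map of $K$-algebras $\alpha\colon K[t]/(t^p)\to KG$, for some field extension $K/k$, that factors through the group algebra of a unipotent abelian subgroup scheme of $G_K$; see \cite{FP}. Restriction along $\alpha$, followed by reduction modulo nilpotents, is a map of graded $K$-algebras
\[
\phi\colon R_K=H^*(G_K,K)\lra\Ext^*_{K[t]/(t^p)}(K,K)_{\mathrm{red}}=K[y]\,.
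\]
Let $\fm$ be its kernel. That $\alpha$ \emph{represents} $\fp$ means $\fm\cap R=\fp$. Viewed as a $\pi$-point of $G_K$, it represents $\fm$.

We need one theorem about $\pi$-points, which is also used in \cite{BIKP}: the equality of $\pi$-support and cohomological support \cite[Theorem~6.1]{BIKP18}. It states that for every $kG$-module $X$,
\begin{equation}
\label{eq:support}
\gam_\fp X=0\quad\iff\quad\alpha^*(X_K)\text{ is projective.}
\end{equation}
By (L2), the cones of $X\to X_\fp\leftarrow\gam_\fp X$ are killed by $\gam_\fp$. So there are stable isomorphisms
\begin{equation}
\label{eq:restrict}
\alpha^*(X_K)\cong\alpha^*((X_\fp)_K)\cong\alpha^*((\gam_\fp X)_K)\,.
\end{equation}
These statements, and those of Section~\ref{se:rappels}, apply equally to $G_K$ and $\fm$.

\subsection*{Extension of scalars}
Let $B$ be the degree zero part of $(R_K)_\fm$. Inverting a homogeneous element $u$ of $K\otimes_kR_\fp$ is the same as inverting $u^e/z^{|u|}$, which lies in $K\otimes_kA$. Hence $B$ is a localisation of $K\otimes_kA$. Moreover, for $M\in\cat U$, localising the isomorphism $\Hom^*_{KG}(C_K,M_K)\cong K\otimes_k\Hom^*(C,M)$ at $\fm$ gives
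\begin{equation}
\label{eq:base}
\Hom^i_{KG}((C_K)_\fm,(M_K)_\fm)\cong B\otimes_A\Hom^i(C,M)\,.
\end{equation}
The map $\phi$ extends to $(R_K)_\fm\to K[y^{\pm1}]$. In degree zero this is a map of $K$-algebras $\eps\colon B\to K$. Its kernel is the maximal ideal of $B$, and it induces an embedding $\kappa\to K$.

\begin{lemma}
\label{le:regular}
There are elements $\bsb=b_1,\dots,b_d$ in $\ker\eps$ such that
\begin{enumerate}[\quad\rm(a)]
\item the ring $B/(\bsa,\bsb)$ is artinian;
\item for each $A$-module $N$ and each $j$, multiplication by $b_j$ is injective on $(B\otimes_AN)/(b_1,\dots,b_{j-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $s_1,\dots,s_d\in A$ lifting a transcendence basis of $\kappa$ over $k$. Nonzero polynomials over $k$ in these elements are units, so $A$ contains the field $F=k(s_1,\dots,s_d)$, and $\kappa$ is finite over $F$. Set
\[
b_j=1\otimes s_j-\eps(s_j)\otimes1\in K\otimes_kF\,.
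\]
The ring $K\otimes_kF$ is a localisation of the polynomial ring $K[s_1,\dots,s_d]$. Thus $\bsb$ is a regular sequence in it, with quotient $K$. Now $B/(\bsa,\bsb)$ is a localisation of $(K\otimes_k\kappa)/(\bsb)=K\otimes_F\kappa$, which is finite dimensional over $K$. This gives (a). For (b), note that $K\otimes_kN$ is free over $K\otimes_kF$, and that $B\otimes_AN$ is a localisation of it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:pi}]
(3)$\Rightarrow$(4): The modules satisfying (4) form a thick subcategory. By \eqref{eq:restrict} it contains $\gam_\fp D$ for each finite dimensional $D$.

(4)$\Rightarrow$(1): We work in the category of $\fm$-local objects of $\StMod KG$. Set $W=KG\otimes_{K[t]/(t^p)}K$, a finite dimensional module. For $\fm$-local $X$, adjunction gives $K$-linear isomorphisms of stable morphisms
\begin{equation}
\label{eq:adjoint}
\Hom^*_{KG}(W_\fm,X)\cong\Hom^*_{KG}(W,X)\cong\Hom^*_{K[t]/(t^p)}(K,\alpha^*X)\,.
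\end{equation}
Consider the object
\[
Z=\kos{(C_K)_\fm}{\bsb}\cong\kos{(S_K)_\fm}{(\bsa,\bsb)}\,.
\]
By Lemmas~\ref{le:regular}(a) and \ref{le:koszul}, it is compact among $\fm$-local objects and lies in $\gam_\fm\StMod KG$. If the groups \eqref{eq:adjoint} vanish, then $\alpha^*X$ is projective. In that case $\gam_\fm X=0$ by \eqref{eq:support}, and so $\Hom^*_{KG}(Z,X)=0$ by (L2). Lemma~\ref{le:neeman} therefore shows that $Z\in\thick(W_\fm)$.

Now take $X=(M_K)_\fm$. By \eqref{eq:restrict} for $G_K$ and hypothesis (4), the module $\alpha^*X$ is stably finite dimensional. So \eqref{eq:adjoint} is finite dimensional over $K$ in each degree, and hence so is $\Hom^*_{KG}(Z,X)$.

Set $N^i=\Hom^i(C,M)$. Starting from \eqref{eq:base}, apply \eqref{eq:koszul} to $b_1,\dots,b_d$ in turn. The right hand term vanishes each time, by Lemma~\ref{le:regular}(b), and one obtains
\[
\Hom^i_{KG}(Z,X)\cong(B\otimes_AN^i)/(\bsb)\,.
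\]
Via $\eps$ this maps onto $K\otimes_AN^i=K\otimes_\kappa(N^i/\fn N^i)$. Thus $N^i/\fn N^i$ is finite dimensional over $\kappa$. A power of $\fn$ annihilates $N^i$, so $N^i$ is finitely generated over $A$. By Lemma~\ref{le:length}, the object $M$ has finite length.
\end{proof}

\end{document}
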